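\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myeg}[mydef]{Example}
\newtheorem{rmk}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{R}_{\max}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{Closure Operators and Primary Decomposition of Tropical Ideals}
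\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14T10, 05B35, 52B20}
\keywords{Tropical ideal, closure operator, valuated matroid, flat, primary decomposition, balancing condition}

\begin{abstract}
We study tropical ideals as translation-invariant closure operators and prove that they do not admit primary decompositions. We construct a tropical ideal in three variables whose variety is the union of a plane and a line, such that no strictly larger tropical ideal has the line in its variety. We then show that two consequences of primary decomposition remain true. The variety of every tropical ideal is a finite union of pure balanced polyhedral complexes, and every isolated point of the variety has a canonical primary component. The first of these extends the balancing theorem of Maclagan and Rinc\'on from the top dimension to all dimensions.
\end{abstract}

\maketitle

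\section{Introduction}

Primary decomposition has been a basic tool of algebraic geometry since the work of Lasker and Noether. It expresses a scheme as a finite union of irreducible subschemes, and so reduces many questions to the equidimensional case.

Tropical scheme theory began with the work of Jeffrey and Noah Giansiracusa \cite{GG16}. Its closed subschemes are given by the \emph{tropical ideals} of Maclagan and Rinc\'on \cite{MR18}, which are ideals of tropical polynomials that are also valuated matroids on the set of monomials. Tropical ideals satisfy the ascending chain condition and a Nullstellensatz, and their varieties are finite polyhedral complexes. The top-dimensional part of such a variety is balanced \cite{MR22}.

Primary decomposition has been missing from this list. Maclagan and Rinc\'on point out its absence in the introduction of \cite{MR22}. They also explain there that their balancing theorem is confined to the top dimension because no notion of irreducible subscheme implying purity is available. Draisma and Rinc\'on raise the purity question as well \cite{DR21}. The prime ideals of the semiring do not help, since the variety of a nonzero prime has at most one point \cite{JM25}. The non-realizable tropical ideals of \cite{MR18,AR22,FGGM24} and the obstructions of \cite{DR21,And24,Nak26} concern pure complexes, and so do not bear on the question.

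To avoid choosing a definition of ``primary'', we ask only for a consequence that any definition should have. An \emph{equidimensional decomposition} of a tropical ideal $I$ is a finite list of tropical ideals $J_1,\dots,J_k\supseteq I$ such that each $V(J_i)$ is pure and
\[
V(I)=V(J_1)\cup\dots\cup V(J_k).
\]
We do not require that $I$ be the intersection of the $J_i$. If $I=\trop(\mathfrak a)$ for a classical ideal $\mathfrak a$, then tropicalizing the primary components of $\mathfrak a$ gives such a list \cite[Theorem 3.3.5]{MS15}.

To treat initial ideals and isolated points, we use the recent description of valuated matroids by closure operators, due to Jun and Tolliver \cite{JT26}. Their operator acts on scalar multiples of elements of the ground set, and in the linear case it is the span over the valuation ring. They also view the monomials on a tropicalized variety as an infinite valuated matroid. In this language a tropical ideal is a closure operator that commutes with translation of monomials. For an ordinary linear matroid on the monomials, a translation only has to carry spans to spans, which a semilinear map does as well as a linear one. This freedom gives our first result.

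\begin{thma}[Proposition \ref{pro: variety}, Theorem \ref{thm: no decomposition}]
For every $d\geq1$ there is a tropical ideal $I$ in $d+1$ variables such that the following hold.
\begin{enumerate}
\item $V(I)$ is the union of a hyperplane $H$ and a line $L\not\subseteq H$.
\item If $J\supsetneq I$ is a tropical ideal, then $V(J)\cap L$ is finite.
\end{enumerate}
In particular, for $d\geq2$ the ideal $I$ has no equidimensional decomposition.
\end{thma}

Thus no definition of a primary (or irreducible) tropical ideal can both imply purity and allow every tropical ideal to be decomposed.

For classical ideals, primary decomposition is the reason that a tropical variety is a union of pure balanced complexes. In view of Theorem A one might expect this to fail for tropical ideals. We prove that it holds.

\begin{thmb}[Theorem \ref{thm: balanced}]
Let $I$ be a tropical ideal. Then $V(I)$ has a polyhedral structure in which, for every $k$, the $k$-dimensional cells carry positive rational weights that are balanced and that equal the multiplicities on those cells which are maximal. In particular, $V(I)$ is a finite union of pure balanced polyhedral complexes.
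\end{thmb}

The case $k=\dim V(I)$ is the main theorem of \cite{MR22}, of which we obtain a new proof. Since components are not available, we extract the weights from the rank function. Let $M$ be a translation-invariant finitary matroid on $\Z^n$ with rank function $r$. For a polytope $P$ put
\[
\bar r(P)=\int_{[0,1]^n} r\big((P+y)\cap\Z^n\big)\,dy .
\]
We find many modular pairs among the flats of $M$, and deduce the following.

\begin{thmc}[Lemma \ref{lem: adapted}, Theorem \ref{thm: polynomial}]
There is a rational polytope $Q$ with the following property. Let $\Sigma$ be the normal fan of a simple full-dimensional rational polytope, refining the normal fan of $Q$. Then for large $t_0$, the number $\bar r(t_0Q+P')$ is a polynomial function of the support numbers of $P'$, as $P'$ ranges over the polytopes whose normal fan is refined by $\Sigma$.
\end{thmc}

The constant terms of these polynomials, taken for the initial ideals of $I$, are canonical signed weights on the cells of $V(I)$. They are balanced because $\bar r$ is invariant under translation.

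Finally, the line in Theorem A cannot be replaced by a point. Here we complete $I$ along a flat of its closure operator.

\begin{thmd}[Theorem \ref{thm: points}]
Let $w$ be an isolated point of $V(I)$. There is a smallest tropical ideal $I_w\supseteq I$ with $V(I_w)=\{w\}$, and its degree is the multiplicity of $w$ in $V(I)$.
\end{thmd}

\begin{rmk}
Several ideas come from elsewhere. Fornasiero and Kaplan \cite{FK22} treat a homogeneous tropical ideal as a finitary matroid with commuting operators in order to obtain Hilbert polynomials. Relations whose coefficients vary with the monomial underlie the transversal construction of \cite{FGGM24}. Our example comes from a module over a crossed product, a setting in which polyhedral invariants were studied by Brookes and Groves \cite{BG00}, and it reflects the familiar failure of primary decomposition over noncommutative rings. Lemmas \ref{lem: adapted} and \ref{lem: layer} are matroid analogues of Tevelev's flatness theorem \cite{Tev07} and of Serre vanishing. Differentiating with respect to support numbers follows Pukhlikov and Khovanskii \cite{PK92}. Propagating finitely many relations by translation, as in Lemma \ref{lem: generation}, goes back to Bieri and Strebel \cite{BS80}.
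\end{rmk}

\section{Preliminaries}

We use the semifield $\T=\R\cup\{-\infty\}$, whose addition $\oplus$ is the maximum. The symbol $+$ always denotes ordinary addition. Results stated elsewhere with minima are translated by a change of sign.

\subsection{Closure operators of valuated matroids}

As in \cite[Appendix A]{JT26}, a valuated matroid on a possibly infinite set $E$ is a family of valuated matroids on the finite subsets of $E$, compatible with restriction. Its \emph{circuits} are those of the members of the family, and its \emph{vectors} are the finite tropical sums of circuits.

Let $\hat E=(\R\times E)\cup\{\mathbf 0\}$ and write $ae$ for $(a,e)$, with $(-\infty)e=\mathbf 0$. For $S\subseteq\hat E$, let $S_\downarrow$ consist of $\mathbf 0$ and all $ae$ such that $be\in S$ for some $b\geq a$. A circuit $f$ has the \emph{circuit set} $\{f_e e\mid f_e\neq-\infty\}$.

\begin{mythm}[{\cite[Theorem A, Lemma 3.10, Appendix A]{JT26}}]\label{thm: JT}
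The formula
\begin{equation}\label{eq: closure}
\cl(S)=S_\downarrow\cup\{v\mid v\in C\text{ and }C\setminus\{v\}\subseteq S_\downarrow\text{ for some circuit set }C\}
\end{equation}
defines an algebraic closure operator on $\hat E$ which determines the valuated matroid. It commutes with scaling, and its closed sets are downward closed. If $ae\in\cl(S\cup\{be'\})$, then there is $c\leq b$ with $ae\in\cl(S\cup\{ce'\})$ and $ce'\in\cl(S\cup\{ae\})$.
\end{mythm}

The closed sets are called \emph{flats}. Here \emph{algebraic} means that each element of $\cl(S)$ lies in the closure of a finite subset of $S$.

\subsection{Tropical ideals}

A \emph{tropical ideal} is an ideal $I\subseteq\T[x_1^{\pm1},\dots,x_n^{\pm1}]$ that is the set of vectors of a valuated matroid on $\Z^n$. Equivalently, $I$ satisfies the elimination axiom: if $f,g\in I$ and $f_u=g_u\neq-\infty$, then there is $h\in I$ with $h_u=-\infty$ and $h_v\leq\max(f_v,g_v)$ for all $v$, with equality when $f_v\neq g_v$. We write $r_I$ for the rank function of the underlying matroid.

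For $w\in\R^n$, the initial form $\inn_w f$ is the sum of the monomials $x^u$ for which $f_u+w\cdot u$ is largest, and $\inn_wI=\{\inn_wf\mid f\in I\}$. The \emph{variety} $V(I)$ is the set of $w$ such that $\inn_wI$ contains no monomial. It is enough to test circuits. Let $I^h$ be the homogenization of $I\cap\T[x_1,\dots,x_n]$.

All polyhedra below have rational normal fans. For a polyhedron $\sigma$, let $\lin(\sigma)$ be the linear space parallel to it, and let $\sigma^\perp\subseteq\Z^n$ be the lattice orthogonal to $\lin(\sigma)$. If $\sigma$ is a maximal cell of $V(I)$, of any dimension, and $w$ is general in $\sigma$, then the \emph{multiplicity} of $\sigma$ is the rank of $\sigma^\perp$ in the matroid of $\inn_wI$; see \cite[\S2]{DR21}.

\begin{mythm}[{\cite[\S5]{MR18}, \cite[\S\S2, 4, 5]{MR22}}]\label{thm: MR}
Let $I$ be a tropical ideal.
\begin{enumerate}
\item There is a finite polyhedral complex with support $\R^n$, the Gr\"obner complex, such that $\inn_{(0,w)}I^h$ and $\inn_wI$ are constant on the relative interior of each cell. The variety $V(I)$ is the support of a subcomplex.
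\item For $w,\xi\in\R^n$ and small $\epsilon>0$, one has $\inn_\xi(\inn_wI)=\inn_{w+\epsilon\xi}I$.
\item If $V(I)$ is finite, then the underlying matroid of $I$ has finite rank $\deg I$, equal to the sum of the multiplicities of the points of $V(I)$.
\end{enumerate}
\end{mythm}

Part (2) is the usual identity for a finite valuated matroid, applied in each degree, with $\epsilon$ uniform by (1). Part (3) is used only in Section \ref{sec: points}.

Weights $m_\sigma$ on the $k$-cells of a complex are \emph{balanced} if $\sum_{\sigma\supset\tau}m_\sigma n_{\sigma/\tau}=0$ for every $(k-1)$-cell $\tau$. Here $n_{\sigma/\tau}$ is the primitive lattice vector of $\R^n/\lin(\tau)$ pointing into $\sigma$.

\section{The closure operator of a tropical ideal}

We write $ax^u$ for the elements of $\hat E$ when $E=\Z^n$. The vectors of a valuated matroid on $\Z^n$ form an ideal exactly when the valuated matroid equals all of its translates. By Theorem \ref{thm: JT}, this happens exactly when $\cl$ commutes with translations. We single out the trivially valued case.

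\begin{mydef}
An \emph{invariant matroid} on a lattice $\Gamma\cong\Z^n$ is a finitary matroid $M$ on $\Gamma$ whose closure operator $\cl_M$ commutes with translations. We identify $M$ with the tropical ideal whose circuits are the scalar multiples of $\bigoplus_{u\in C}x^u$, for $C$ a circuit of $M$.
\end{mydef}

The next definition imitates the reduction of a lattice modulo the maximal ideal of a valuation ring.

\begin{mydef}
Let $I$ be a tropical ideal and $w\in\R^n$. Put $\mathfrak m_w=\{ax^u\mid a+w\cdot u<0\}$, and for $S\subseteq\Z^n$ put $S^w=\{(-w\cdot u)x^u\mid u\in S\}$. Define
\[
\cl_w(S)=\{u\in\Z^n\mid(-w\cdot u)x^u\in\cl(S^w\cup\mathfrak m_w)\}.
\]
\end{mydef}

\begin{lem}\label{lem: residue}
The operator $\cl_w$ is the closure operator of an invariant matroid $M_w$, which is the matroid of $\inn_wI$. Its rank is positive if and only if $w\in V(I)$.
\end{lem}

\begin{proof}
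Since $\cl$ is algebraic and commutes with scalings and translations, $\cl_w$ is an algebraic closure operator commuting with translations. Suppose that $u\in\cl_w(S\cup\{v\})\setminus\cl_w(S)$. Apply the exchange property of Theorem \ref{thm: JT} to $S^w\cup\mathfrak m_w$, obtaining $c\leq-w\cdot v$. If the inequality were strict, then $cx^v\in\mathfrak m_w$ and hence $u\in\cl_w(S)$. So equality holds, and $v\in\cl_w(S\cup\{u\})$. Thus $\cl_w$ defines a matroid.

By \eqref{eq: closure}, an element $u\notin S$ lies in $\cl_w(S)$ if and only if $u\in\supp(\inn_wf)\subseteq S\cup\{u\}$ for some circuit $f$ of $I$. This identifies $M_w$. In particular, $M_w$ has a loop exactly when $w\notin V(I)$, and then every element is a loop by invariance.
\end{proof}

If we start from an invariant matroid $M$ and a functional $\xi$, then $M_\xi$ is the direct sum over $s\in\R$ of the matroids $(M/\{\xi<s\})|\{\xi=s\}$. For a primitive integral functional $\rho$ we put
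\[
M^\rho=(M/\{\rho<0\})|\rho^\perp .
\]
This is an invariant matroid on the lattice $\rho^\perp$.

\begin{lem}\label{lem: comparison}
Let $I\subseteq J$ be tropical ideals. Then $r_J\leq r_I$. If every finite subset of $\Z^n$ lies in a finite set $S$ with $r_J(S)=r_I(S)$, then $I=J$.
\end{lem}

\begin{proof}
Each circuit of $I$ is a vector of $J$. Hence on a finite set $S$ the underlying matroid of $J$ is a quotient of that of $I$, and $r_J\leq r_I$. A quotient of the same rank is the matroid itself \cite[\S7.3]{Oxl11}. In that case the circuits of $I$ in $S$ are vectors of $J$ of minimal support, and every minimal support occurs. A circuit is determined up to scaling by its support, so $I$ and $J$ agree on $S$.
\end{proof}

\section{A tropical ideal without primary decomposition}

Fix $d\geq1$. Let $K=\Q(c_b\mid b\in\Z^d)$, where the $c_b$ are indeterminates, and let $z$ be one more indeterminate. In the $K$-vector space $K(z)$ consider the vectors
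\[
\psi_{i,b}=\frac{z^i}{z-c_b},\qquad (i,b)\in\Z\times\Z^d .
\]
Let $M$ be their matroid, so that $\cl_M$ records $K$-linear span.

Multiplication by $z$ is a linear bijection sending $\psi_{i,b}$ to $\psi_{i+1,b}$. For $b'\in\Z^d$, the field automorphism fixing $z$ and sending each $c_b$ to $c_{b+b'}$ is a semilinear bijection sending $\psi_{i,b}$ to $\psi_{i,b+b'}$. Both carry spans to spans, so $M$ is an invariant matroid. Let $I$ be the corresponding tropical ideal, in variables $x,y_1,\dots,y_d$. Put $H=\{0\}\times\R^d$ and $L=\R\times\{0\}$.

\begin{pro}\label{pro: variety}
One has $V(I)=H\cup L$.
\end{pro}

\begin{proof}
For each $b$ we have $\psi_{1,b}-c_b\psi_{0,b}=1$. Comparing $b=0$ with the $j$th unit vector gives a linear relation, which shows that
\[
0\oplus x\oplus y_j\oplus xy_j\in I .
\]
The variety of this polynomial is $\{w_0=0\}\cup\{w_j=0\}$. Intersecting over $j$ gives $V(I)\subseteq H\cup L$.

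Conversely, let $C$ be a circuit of $M$, and consider a linear relation with support $C$. The function $\psi_{i,b}$ has a pole at $c_b$, and no $\psi_{i',b'}$ with $b'\neq b$ does. So every $b$ that occurs in $C$ occurs at least twice, and $H\subseteq V(I)$. Also $\psi_{i,b}$ has order $i$ at $0$ and order $1-i$ at $\infty$. So the least and the greatest $i$ that occur in $C$ each occur at least twice, and $L\subseteq V(I)$.
\end{proof}

The second part of the next lemma is what distinguishes $I$ from the tropicalization of a hyperplane together with a line.

\begin{lem}\label{lem: spans}
Let $A\subseteq\Z^d$ be finite and nonempty, let $N\geq1$, and put $B_{N,A}=\{0,\dots,N\}\times A$.
\begin{enumerate}
\item $r_I(B_{N,A})\leq|A|+N$.
\item If $|A|=N$, then $B_{N,A}\subseteq\cl_M(\{0,N\}\times A)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i\geq0$ we have
\begin{equation}\label{eq: division}
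\psi_{i,b}=c_b^i\,\psi_{0,b}+\sum_{j=0}^{i-1}c_b^{\,i-1-j}z^j .
\end{equation}
So the vectors indexed by $B_{N,A}$ lie in the span of $1,z,\dots,z^{N-1}$ and the $\psi_{0,b}$ with $b\in A$. This proves (1).

By \eqref{eq: division}, the span of the vectors indexed by $\{0,N\}\times A$ contains the polynomials $\sum_{j<N}c_b^{N-1-j}z^j$ for $b\in A$. If $|A|=N$, their coefficients form an invertible Vandermonde matrix. Hence the span contains $1,z,\dots,z^{N-1}$, which proves (2).
\end{proof}

\begin{mythm}\label{thm: no decomposition}
If $J\supsetneq I$ is a tropical ideal, then $V(J)\cap L$ is finite. Consequently, if $J_1,\dots,J_k\supseteq I$ are tropical ideals whose varieties cover $V(I)$, then $J_i=I$ for some $i$.
\end{mythm}

\begin{proof}
Let $J\supseteq I$, and suppose that $V(J)\cap L$ is infinite. We show that $J=I$. The variety of a nonzero tropical polynomial in $x$ alone meets $L$ in a finite set. So $J$ contains no such polynomial, and every set $\Z\times\{b\}$ is independent in the underlying matroid of $J$.

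\underline{Claim}: The set $\{0\}\times\Z^d$ is also independent in this matroid.

Suppose that it contains a circuit $C$, and let $A=\{1,\dots,t\}^d$. All but $O(t^{d-1})$ elements of $\{0\}\times A$ are the lexicographically largest element of a translate of $C$ inside $\{0\}\times A$. Each of these is spanned by smaller elements, so $r_J(\{0\}\times A)=O(t^{d-1})$. Now apply Lemma \ref{lem: spans}(2) with $N=t^d$. Since $I\subseteq J$, the set $\{0,N\}\times A$ spans $B_{N,A}$ in $J$ as well. Therefore
\[
t^d+1\leq r_J(B_{N,A})\leq2\,r_J(\{0\}\times A)=O(t^{d-1}).
\]
This is false for large $t$, which proves the claim.

Now let $A\subseteq\Z^d$ be any finite nonempty set. If $\{i+1\}\times A$ were spanned in $J$ by $\{0,\dots,i\}\times A$, then by translation and induction this finite set would span $\N\times A$. That contradicts the independence of $\Z\times\{b\}$. So each new level raises the rank, and the claim gives
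\[
r_J(B_{N,A})\geq|A|+N\geq r_I(B_{N,A}).
\]
Every finite set lies in a translate of some $B_{N,A}$. Hence $J=I$ by Lemma \ref{lem: comparison}.

For the last assertion, some $V(J_i)$ contains infinitely many points of $L$.
\end{proof}

For $d\geq2$ the variety $H\cup L$ is not pure, so this proves Theorem A.

\begin{rmk}
Three variables is the minimum for a trivially valued example, since the variety is then a fan, and the fans that occur in at most two variables are pure. The case $d=1$ is also of interest. There $V(I)$ is the union of the two axes in $\R^2$, but the axis $L$ is not the variety of any tropical ideal containing $I$.
\end{rmk}

\section{Modular cones and the averaged rank function}

In this section $M$ is an invariant matroid on a lattice $\Gamma$. For a bounded set $X\subseteq\Gamma_\R$ we write $r(X)$ for the rank of $X\cap\Gamma$, and we put $r(X\mid Y)=r(X\cup Y)-r(Y)$. We write $r^\rho$ for the rank function of $M^\rho$, extended by translation to every hyperplane $\{\rho=s\}$ with $s\in\Z$. For a polytope $P$, let $h_P$ be its support function and let $P^\rho$ be the face on which $\rho$ is largest.

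\begin{mydef}
Let $\sigma$ be a cone in the dual space of $\Gamma_\R$.
\begin{enumerate}
\item A set $Y\subseteq\Gamma$ is a \emph{$\sigma$-downset} if $u\in Y$ implies $v\in Y$ whenever $\xi\cdot v\leq\xi\cdot u$ for all $\xi\in\sigma$.
\item The cone $\sigma$ is \emph{modular} if for all $\sigma$-downsets $Y,Y'$ and all $A\subseteq Y$,
\[
Y\cap\cl_M(A\cup Y')\subseteq\cl_M\big(A\cup(Y\cap Y')\big).
\]
\item A rational polytope $Q\subseteq\Gamma_\R$, of any dimension, is \emph{adapted} to $M$ if all of its normal cones are modular.
\end{enumerate}
\end{mydef}

If $\sigma'\subseteq\sigma$, then every $\sigma'$-downset is a $\sigma$-downset. So a cone contained in a modular cone is modular.

\begin{lem}\label{lem: adapted}
The following hold.
\begin{enumerate}
\item A rational polytope whose normal fan refines the Gr\"obner fan of $M$ is adapted. In particular, adapted polytopes exist.
\item If $Q$ is adapted to $M$ and $\rho$ is primitive, then a rational translate of $Q^\rho$ into $\rho^\perp_\R$ is adapted to $M^\rho$.
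\item Suppose that $M$ is the direct sum of its restrictions to the level sets of a primitive functional $\lambda$. Then a polytope in $\lambda^\perp_\R$ adapted to $M|\lambda^\perp$ is adapted to $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Identify $\Gamma$ with $\Z^n$. The valuation is trivial, so the Gr\"obner complex is a fan. It is refined by the fan of a rational hyperplane arrangement, which is the normal fan of a zonotope. It remains to show that a full-dimensional Gr\"obner cone $\sigma$ is modular.

Let $\Delta_D=\{u\in\N^n\mid\sum u_i\leq D\}$. For $w$ in the interior of $\sigma$ with $\Q$-linearly independent coordinates, consider the greedy basis
\[
B_D=\big\{u\in\Delta_D\mid u\notin\cl_M(\{v\in\Delta_D\mid w\cdot v<w\cdot u\})\big\}
\]
of $\Delta_D$. It is the set of standard monomials of degree $D$ for the initial ideal of the homogenization, so it does not depend on $w$. If $v$ lies in the fundamental circuit of $u\in\Delta_D\setminus B_D$, then $w\cdot v\leq w\cdot u$ for all such $w$, and hence for all $w\in\sigma$. It follows that $Y\cap B_D$ is a basis of $Y\cap\Delta_D$ for every $\sigma$-downset $Y$.

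Now let $u\in Y\cap\cl_M(A\cup Y')$ as in the definition. After a translation, some $\Delta_D$ contains $u$ and a finite subset of $A\cup Y'$ spanning $u$. Replace $A,Y,Y'$ by their intersections with $\Delta_D$. Counting elements of $B_D$ gives $r(Y\mid Y')=r(Y\mid Y\cap Y')$. For $A'\subseteq Y$ and any finite set $Z$ we have
\[
r(Y\mid Z)=r(A'\mid Z)+r(Y\mid A'\cup Z),
\]
and neither term on the right increases when $Z$ grows. Hence $r(A'\mid Y')=r(A'\mid Y\cap Y')$. Taking $A'=A$ and $A'=A\cup\{u\}$ shows that $u\in\cl_M(A\cup(Y\cap Y'))$.

(2): The normal cones of $Q^\rho$ are the images $\bar\sigma$ of the normal cones $\sigma$ of $Q$ that contain $\rho$. If $Y,Y'\subseteq\rho^\perp$ are $\bar\sigma$-downsets, then $Y\cup\{\rho<0\}$ and $Y'\cup\{\rho<0\}$ are $\sigma$-downsets. Modularity of $\sigma$ for these two sets gives the required inclusion in $M^\rho$.

(3): Each normal cone $\sigma$ of the polytope in $\Gamma_\R$ is the preimage of one of its normal cones $\bar\sigma$ in $\lambda^\perp_\R$. A $\sigma$-downset meets each level set of $\lambda$ in a translate of a $\bar\sigma$-downset, and closure in $M$ is computed one level at a time.
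\end{proof}

The rank of the outer layer of a polytope can be measured modulo the rest of the polytope, or modulo the entire half-space behind it. The next lemma says that the two agree when the polytope has a large adapted summand.

\begin{lem}\label{lem: layer}
Let $Q$ be adapted to $M$, and let $\rho_1,\dots,\rho_s$ be primitive functionals. For all large $t_0$ the following holds. Let $P=\{u\mid\rho_i\cdot u\leq a_i\text{ for all }i\}$, with $a\in\R^s$, and suppose that $P=t_0Q+P'$ for some polytope $P'$. If $a_j\in\Z$, then
\begin{equation}\label{eq: layer}
r(P)-r(P\cap\{\rho_j<a_j\})=r^{\rho_j}(P\cap\{\rho_j=a_j\}).
\end{equation}
\end{lem}

\begin{proof}
We may fix $j$. Let $\prec$ be the translation-invariant total order on $\Gamma$ that compares values of $\rho_j$ first and breaks ties lexicographically. Put $Y'=\{v\in\Gamma\mid\rho_j\cdot v<0\}$. For $c\in\N^s$ with $c_j=0$, put
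\[
A_c=\{v\in\Gamma\mid v\prec0\text{ and }\rho_i\cdot v\leq c_i\text{ for all }i\},
\]
and let $\mathcal N$ be the set of such $c$ with $0\in\cl_M(A_c\cup Y')$.

For a lattice point $u$ of $P\cap\{\rho_j=a_j\}$, define $c(u)_i=\lfloor a_i\rfloor-\rho_i\cdot u$. Then $u+A_{c(u)}$ is the set of lattice points of $P$ that precede $u$. So the left side of \eqref{eq: layer} counts the $u$ with $0\notin\cl_M(A_{c(u)})$, and the right side counts the $u$ with $c(u)\notin\mathcal N$. We must show that $c(u)\in\mathcal N$ implies $0\in\cl_M(A_{c(u)})$.

Call a set $G\subseteq\{1,\dots,s\}$ \emph{small} if the $\rho_i$ with $i\in G$ lie in one normal cone $\sigma$ of $Q$. Let $c$ be a minimal element of $\mathcal N$, and let $G$ be a small set containing $j$. Then $Y'$ and
\[
Y=\{v\in\Gamma\mid\rho_i\cdot v\leq c_i\text{ for }i\in G\}
\]
are $\sigma$-downsets, and $A_c\cup\{0\}\subseteq Y$. By modularity, $0$ is spanned by a finite subset of $A_c\cup(Y\cap Y')$. Hence there is an integer $N\geq1$ such that, for $c'\in\N^s$ with $c'_j=0$,
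\begin{equation}\label{eq: lift}
c'\geq c\ \text{ and }\ c'_i\geq N\text{ for all }i\notin G\quad\Longrightarrow\quad0\in\cl_M(A_{c'}).
\end{equation}
By Dickson's lemma $\mathcal N$ has finitely many minimal elements, so one $N$ works for all $c$ and $G$.

If $G$ is not small, then the function $q\mapsto\max_{i\in G}(h_Q(\rho_i)-\rho_i\cdot q)$ is positive on $Q$. By compactness, all these functions are bounded below by some $\eta>0$. Take $t_0\geq N/\eta$.

Suppose that $c(u)\in\mathcal N$, and let $G=\{i\mid c(u)_i<N\}$, which contains $j$. Write $u=t_0q+p'$ with $q\in Q$ and $p'\in P'$. For $i\in G$,
\[
N>a_i-\rho_i\cdot u\geq t_0\big(h_Q(\rho_i)-\rho_i\cdot q\big).
\]
So $G$ is small. Now apply \eqref{eq: lift} to $c'=c(u)$ and a minimal element $c\leq c(u)$ of $\mathcal N$.
\end{proof}

\begin{mydef}
The \emph{averaged rank} of a polytope $P\subseteq\Gamma_\R$ is
\[
\bar r(P)=\int_{\Gamma_\R/\Gamma}r(P+y)\,dy,
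\]
where the torus has total measure one. We write $\bar r^\rho$ for the averaged rank of $M^\rho$.
\end{mydef}

The function $\bar r$ is invariant under all real translations. It takes rational values on rational polytopes, since the integrand is then constant on the open cells of a rational subdivision.

Let $Q$ be adapted. Let $\Sigma$ be the normal fan of a simple full-dimensional rational polytope, chosen to refine the normal fan of $Q$, and let $\rho_1,\dots,\rho_s$ be its primitive ray generators. Let $\mathcal P(\Sigma)$ be the set of polytopes whose support function is linear on each cone of $\Sigma$. Such a polytope $P$ is determined by its \emph{support numbers} $a(P)=(h_P(\rho_i))_i$. These vectors form a full-dimensional closed convex cone in $\R^s$.

\begin{mythm}\label{thm: polynomial}
There are a number $t_0$ and a polynomial $p$ on $\R^s$ such that $\bar r(P)=p(a(P))$ for all $P\in t_0Q+\mathcal P(\Sigma)$.
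\end{mythm}

\begin{proof}
We use induction on the rank of $\Gamma$, the case $\Gamma=0$ being trivial. Note that increasing $t_0$ only shrinks the set $t_0Q+\mathcal P(\Sigma)$.

For each $j$ choose $z_j\in\Gamma$ with $\rho_j\cdot z_j=1$, and put $F_j(P)=P^{\rho_j}-h_P(\rho_j)z_j$. The map $F_j$ respects Minkowski sums and dilations. It sends $\mathcal P(\Sigma)$ to $\mathcal P(\Sigma_j)$, where $\Sigma_j$ is the star of $\rho_j$ modulo $\rho_j$, and it is linear on support numbers. By Lemma \ref{lem: adapted}(2), the inductive hypothesis applies to $M^{\rho_j}$, $F_j(Q)$ and $\Sigma_j$. So for large $t_0$ there are polynomials $p_j$ on $\R^s$ with
\[
\bar r^{\rho_j}(F_j(P))=p_j(a(P))\qquad\text{for all }P\in t_0Q+\mathcal P(\Sigma).
\]
Take $t_0$ large enough for Lemma \ref{lem: layer} as well. Let $U\subseteq\R^s$ be the interior of the set of these vectors $a(P)$.

Consider a segment in $U$ along which only the $j$th coordinate varies, from $\alpha$ to $\beta>\alpha$. Let $P_\gamma$ be the polytope on this segment with $j$th support number $\gamma$. For $y\in\Gamma_\R$, removing one layer at a time by Lemma \ref{lem: layer} gives
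\[
r(P_\beta+y)-r(P_\alpha+y)=\sum_{\substack{\alpha<\gamma\leq\beta\\ \gamma+\rho_j\cdot y\in\Z}}r^{\rho_j}\big(P_\gamma^{\rho_j}+y\big).
\]
Write $y=y'+\theta z_j$ with $\rho_j\cdot y'=0$ and $0\leq\theta<1$. The term indexed by $\gamma$ equals $r^{\rho_j}(F_j(P_\gamma)+y')$. Integrating first over $y'$ and then over $\theta$, we obtain
\[
\bar r(P_\beta)-\bar r(P_\alpha)=\int_\alpha^\beta p_j(a(P_\gamma))\,d\gamma .
\]
By integrating along one coordinate at a time, we see that $\bar r$ is a polynomial on each open box in $U$. Since $U$ is connected, it is given by a single polynomial $p$, and
\begin{equation}\label{eq: derivative}
\partial p/\partial a_j=p_j .
\end{equation}

Finally, $\bar r$ is continuous in the support numbers. Indeed, for fixed $a$ and almost every $y$, none of the numbers $a_i+\rho_i\cdot y$ is an integer, so the integrand is constant near $a$ and dominated convergence applies. Hence the formula extends to the closure of $U$.
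\end{proof}

\begin{mydef}
For an adapted polytope $Q$, let $\kappa(M)$ be the constant term of the polynomial that agrees with $\bar r(tQ)$ for large $t$.
\end{mydef}

This number is rational, and it equals $p(0)$. It does not depend on $Q$. Indeed, if $Q'$ is also adapted, choose $\Sigma$ to refine the normal fan of $Q+Q'$. Then $\bar r(tQ)$ and $\bar r(t(Q+Q'))$ both have constant term $p(0)$, and we may exchange the roles of $Q$ and $Q'$.

\begin{myeg}
Let $M$ be the matroid of the Laurent monomials on the line $1+x+y=0$. The standard triangle $Q$ is adapted by Lemma \ref{lem: adapted}(1). For large $t$, a translate of $tQ$ with support numbers $a_1,a_2,a_3$ has rank $\lfloor a_1\rfloor+\lfloor a_2\rfloor+\lfloor a_3\rfloor+1$. Hence $\bar r(tQ)=t-\frac12$ and $\kappa(M)=-\frac12$. This is the degree of the second Chern character of the structure sheaf of a line in $\mathbb P^2$.
\end{myeg}

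\begin{pro}\label{pro: kappa}
With $\Sigma$ as above, the following hold.
\begin{enumerate}
\item $\sum_{j=1}^s\kappa(M^{\rho_j})\,\rho_j=0$.
\item If $M$ is the direct sum of its restrictions to the level sets of a primitive functional, then $\kappa(M)=0$.
\item If every $M^{\rho_j}$ has rank zero, then $M$ has finite rank, equal to $\kappa(M)$.
\end{enumerate}
\end{pro}

\begin{proof}
(1): Translation invariance of $\bar r$ gives $p(a+(\rho_j\cdot y)_j)=p(a)$ for $a\in U$, and hence for all $a$. Differentiate with respect to $y$ at $a=0$ and $y=0$. Then use \eqref{eq: derivative} and $p_j(0)=\kappa(M^{\rho_j})$.

(2): By Lemma \ref{lem: adapted}(3), there is an adapted polytope $Q$ that lies in a hyperplane. Almost every translate of $tQ$ contains no lattice point, so $\bar r(tQ)=0$.

(3): By \eqref{eq: derivative}, the polynomial $p$ is the constant $\kappa(M)$. Clearly $\bar r(P)$ is at most the rank of $M$. Conversely, let $S\subseteq\Gamma$ be finite. If $P\in t_0Q+\mathcal P(\Sigma)$ contains a large enough ball, then every $P+y$ contains a lattice translate of $S$. Hence $r(S)\leq\bar r(P)=\kappa(M)$.
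\end{proof}

\section{Varieties of tropical ideals as unions of balanced complexes}

Let $I$ be any tropical ideal. Choose affine functions $\ell_1,\dots,\ell_q$ with integral linear parts whose hyperplane arrangement refines the Gr\"obner complex of $I$. In this section, a \emph{cell} is a cell of this arrangement. The variety $V(I)$ is a union of cells.

For a cell $\sigma$, write $M_\sigma$ for the matroid $M_w$ of Lemma \ref{lem: residue}, where $w$ is in the relative interior of $\sigma$. Define
\[
\kappa_\sigma=\kappa(M_\sigma|\sigma^\perp)\in\Q .
\]

\begin{lem}\label{lem: star}
Let $\tau$ be a cell, and put $N=M_\tau|\tau^\perp$.
\begin{enumerate}
\item $M_\tau$ is the direct sum of its restrictions to the cosets of $\tau^\perp$.
\item Let $\rho\in\R^n/\lin(\tau)$ be a primitive lattice vector pointing into the relative interior of a cell $\sigma\supset\tau$. Then $N^\rho=M_\sigma|(\tau^\perp\cap\rho^\perp)$.
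\end{enumerate}
\end{lem}

\begin{proof}
(1): Choose $\xi\in\lin(\tau)$ whose kernel on $\Z^n$ is exactly $\tau^\perp$. By Theorem \ref{thm: MR}(2) we have $M_\tau=(M_\tau)_\xi$, which is a direct sum over the level sets of $\xi$.

(2): Lift $\rho$ to $\xi\in\R^n$. By Theorem \ref{thm: MR}(2) we have $M_\sigma=(M_\tau)_\xi$. By (1), the restriction of this matroid to $\tau^\perp$ is $N_\rho$.
\end{proof}

\begin{pro}\label{pro: signed}
For every $k$, the weights $\kappa_\sigma$ on the $k$-cells are balanced. They vanish on cells not contained in $V(I)$, and on each maximal cell of $V(I)$ they equal the multiplicity.
\end{pro}

\begin{proof}
If $\sigma\not\subseteq V(I)$, then $M_\sigma$ has rank zero and $\kappa_\sigma=0$. If $\tau$ is a maximal cell of $V(I)$, then every $N^\rho$ in Lemma \ref{lem: star} has rank zero. By Proposition \ref{pro: kappa}(3), $\kappa_\tau$ is the rank of $N$, which is the multiplicity.

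Now let $\tau$ be any $(k-1)$-cell, and put $N=M_\tau|\tau^\perp$. The dual space of $\tau^\perp_\R$ is $\R^n/\lin(\tau)$, and the cells containing $\tau$ induce there the fan of a hyperplane arrangement. Choose the fan $\Sigma$ for $N$ so that it also refines this fan. Let $\rho$ be a ray generator of $\Sigma$, pointing into the relative interior of the cell $\sigma$.

\underline{Case 1}: $\dim\sigma=k$. Then $\rho=n_{\sigma/\tau}$ and $\tau^\perp\cap\rho^\perp=\sigma^\perp$. So $\kappa(N^\rho)=\kappa_\sigma$ by Lemma \ref{lem: star}(2). Each $k$-cell containing $\tau$ occurs for exactly one $\rho$.

\underline{Case 2}: $\dim\sigma>k$. Then $\sigma^\perp$ is a sublattice of $\tau^\perp\cap\rho^\perp$ of smaller rank, so some primitive functional on the larger lattice vanishes on it. By both parts of Lemma \ref{lem: star}, $N^\rho$ is a direct sum over the level sets of this functional. Hence $\kappa(N^\rho)=0$ by Proposition \ref{pro: kappa}(2).

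Proposition \ref{pro: kappa}(1) for $N$ is therefore the balancing condition at $\tau$.
\end{proof}

The weights $\kappa_\sigma$ may be zero or negative on cells that are not maximal. We correct them using the cells of the next dimension.

\begin{mythm}\label{thm: balanced}
For every $k$, the $k$-cells of $V(I)$ carry positive rational weights that are balanced and that equal the multiplicities on the $k$-cells which are maximal in $V(I)$. In particular, $V(I)$ is a finite union of pure balanced polyhedral complexes.
\end{mythm}

\begin{proof}
We use downward induction on $k$. There is nothing to prove for $k>n$. Let $m$ be such a system of weights on the $(k+1)$-cells of $V(I)$. For a $k$-cell $\tau$ of $V(I)$, put
\[
m'_\tau=\sum_{\sigma\supset\tau}m_\sigma\sum_{i:\ \ell_i|_\tau=0}\big|\ell_i(n_{\sigma/\tau})\big| ,
\]
where $\sigma$ runs over the $(k+1)$-cells of $V(I)$ containing $\tau$, and $\ell_i$ acts on $n_{\sigma/\tau}$ through its linear part. These are the weights of the corner locus of the function $\sum_i|\ell_i|$ on the cycle $m$, so they are balanced \cite[\S3]{AR10}.

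For each pair $\sigma\supset\tau$, some $\ell_i$ vanishes on $\tau$ but not on $\sigma$. So $m'_\tau>0$ if $\tau$ is not maximal in $V(I)$, while $m'_\tau=0$ if it is. Multiplicities are positive by Lemma \ref{lem: residue}. By Proposition \ref{pro: signed}, the weights $\kappa_\tau+Cm'_\tau$ have the required properties for a large integer $C$.

For each $k$, the union of the $k$-cells of $V(I)$ is thus a pure complex, with positive integral balanced weights once denominators are cleared. These complexes cover $V(I)$.
\end{proof}

\section{Isolated points as primary components}\label{sec: points}

Let $I$ be a tropical ideal and $w\in V(I)$. After rescaling the variables we assume that $w=0$, and we identify $u\in\Z^n$ with $0x^u$. For $s\in\R$ put $\mathcal O(s)=\{ax^u\mid a\leq s\}$. Every circuit attains its largest coefficient twice, so these sets are flats. We complete $I$ with respect to this filtration.

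\begin{mydef}
Let $I_w$ be the topological closure of $I$ in $\T[x_1^{\pm1},\dots,x_n^{\pm1}]$ for the metric $\max_u|e^{f_u}-e^{g_u}|$.
\end{mydef}

\begin{lem}\label{lem: completion}
The set $I_w$ is a tropical ideal, and $I$ and $I_w$ have the same matroid $M_w$.
\end{lem}

\begin{proof}
Tropical addition and multiplication by a term are continuous, so $I_w$ is an ideal. Let $f,g\in I_w$ with $f_u=g_u\neq-\infty$. Choose sequences $f^j\to f$ and $g^j\to g$ in $I$, rescaled so that $f^j_u=g^j_u$. Let $h^j\in I$ be an elimination of $x^u$ from $f^j$ and $g^j$. The coefficients of $h^j$ are bounded above, and they tend uniformly to $-\infty$ outside the finite set $\supp f\cup\supp g$. So a subsequence converges to some $h\in I_w$. We have $h_u=-\infty$ and $h\leq\max(f,g)$. If $f_v\neq g_v$, then $f^j_v\neq g^j_v$ for large $j$, so $h_v=\max(f_v,g_v)$. This proves the elimination axiom.

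If $f\in I_w$ is nonzero and $g\in I$ is close to $f$, then $\supp(\inn_wg)$ is a nonempty subset of $\supp(\inn_wf)$. So a set that is dependent for $\inn_wI_w$ is dependent for $\inn_wI$. The converse holds because $I\subseteq I_w$.
\end{proof}

Assume from now on that $w$ is isolated in $V(I)$. By Proposition \ref{pro: signed}, the matroid $M_w$ has a finite basis $T$, and $|T|\geq1$ is the multiplicity of $w$.

\begin{lem}\label{lem: generation}
For every $s\in\R$, one has $\mathcal O(0)\subseteq\cl(T\cup\mathcal O(s))$, where $\cl$ is the closure operator of $I$.
\end{lem}

\begin{proof}
Since $T$ spans $M_w$, the finitely many elements of the sets $T\pm e_i$ lie in $\cl(T\cup\mathfrak m_w)$. Since $\cl$ is algebraic, they lie in $F=\cl(T\cup\mathcal O(-\theta))$ for some $\theta>0$. Thus translation by $\pm e_i$ maps the generators of $F$ into $F$. It follows that $F$ is invariant under $\Z^n$. As $F$ is downward closed and contains $T$, it contains $\mathcal O(0)$.

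Scaling this inclusion and using that flats are downward closed, we get
\[
\mathcal O(-j\theta)\subseteq\cl\big(T\cup\mathcal O(-(j+1)\theta)\big)\qquad\text{for all }j\geq0 .
\]
The lemma follows by induction on $j$.
\end{proof}

\begin{mythm}\label{thm: points}
Let $w$ be an isolated point of $V(I)$. Then $I_w$ is the smallest tropical ideal that contains $I$ and has variety $\{w\}$, and $\deg I_w$ is the multiplicity of $w$. In particular, if $V(I)$ is finite, then $\deg I=\sum_{w\in V(I)}\deg I_w$.
\end{mythm}

\begin{proof}
Let $u\notin T$ and $s<0$. By Lemma \ref{lem: generation} and \eqref{eq: closure}, the ideal $I$ has a circuit with coefficient $0$ at $u$, coefficients at most $0$ on $T$, and coefficients at most $s$ elsewhere. Let $s\to-\infty$ and pass to a convergent subsequence. We obtain $f^u\in I_w$ supported in $T\cup\{u\}$, with coefficient $0$ at $u$ and coefficients at most $0$ on $T$.

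Hence $T$ spans the underlying matroid of $I_w$. It is also independent there, since the initial form of a nonzero polynomial of $I_w$ supported in $T$ would make $T$ dependent in $M_w$. So $\deg I_w=|T|$.

By Lemma \ref{lem: completion}, $0\in V(I_w)$. For $\xi\neq0$, choose $u$ with $\xi\cdot u>\xi\cdot v$ for all $v\in T$. Then $\inn_\xi f^u=x^u$, so $\xi\notin V(I_w)$. Thus $V(I_w)=\{w\}$.

Let $J\supseteq I$ be a tropical ideal with $V(J)=\{w\}$. By Theorem \ref{thm: MR}(3) and what we have just proved, $J$ and $J_w$ have the same degree. They then have the same rank on every finite set containing a basis of $J_w$, so $J=J_w$ by Lemma \ref{lem: comparison}. Therefore $I_w\subseteq J_w=J$. The last assertion follows from Theorem \ref{thm: MR}(3).
\end{proof}

\begin{rmk}
The completion $I_w$ is defined at every point of $V(I)$, and it is the natural candidate for the union of the components through $w$. By Lemma \ref{lem: completion} and Theorem \ref{thm: MR}(2), the varieties of $I$ and $I_w$ agree near $w$. For the ideal of Theorem A and a point $w\in L\setminus H$, it follows that $I_w=I$. So completing at a point of the line does not remove the hyperplane.
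\end{rmk}

\end{document}
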